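\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\operatorname{bp}}
\renewcommand{\epsilon}{\varepsilon}

\title{Weighted bipartite edge coloring:\\ a refutation of the Feige--Singh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An edge coloring of a weighted bipartite multigraph is proper if each color carries weight at most one at each vertex. Feige and Singh conjectured in 2008 that $2N-1$ colors suffice whenever the total weight at every vertex is below $N$. We disprove the conjecture for every $N\geq2$. The counterexamples are simple graphs with three distinct weights, and their weighted degrees stay below $N-1/4$. Under the same restrictions, it is NP-complete to decide whether $2N-1$ colors suffice. For three colors the construction is optimal: the largest weighted degree that guarantees a proper coloring is exactly $5/3$. Finally, we show that the correct number of colors is $2N$ for $N=2,3$ and $2N+o(N)$ in general, also in the presence of parallel edges.
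\smallskip

\noindent
\emph{keywords:} weighted edge coloring, Clos networks, bin packing
\end{abstract}

\section{Introduction}

Indivisible demands often occupy two resources at once. In a three-stage switching network, a call is routed through one middle switch, and it uses bandwidth both on the link into that switch and on the link out of it. In a time-slotted schedule, a transfer is placed in one slot, and it uses capacity of both the sender and the receiver. A designer usually knows a bound on the total demand at each resource, but not how the resources are paired. We ask how many switches, or slots, such a bound requires.

The standard model is a bipartite multigraph $G$ whose edges have weights in $(0,1]$. A coloring of the edges is \emph{proper} if, at every vertex, the edges of each color have total weight at most one. Let $\chi(G)$ be the least number of colors in a proper coloring, and let $\Delta(G)$ be the largest total weight at a vertex. The designer's question concerns
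\begin{equation*}
 M(N):=\max\{\chi(G)\mid \Delta(G)<N\},\qquad N=1,2,\ldots
\end{equation*}
A star with $2N-1$ edges of weight slightly above $1/2$ shows that $M(N)\geq 2N-1$. \citet{FS08} conjectured that nothing worse can happen:
\begin{equation}\label{eq:conjecture}
 \chi(G)\leq 2N-1\qquad\text{whenever }\Delta(G)<N.
\end{equation}
See \citet{GK26} for a recent statement. The conjecture is true if all weights exceed $1/2$, and it is true if none does.

Our main result is that \eqref{eq:conjecture} fails for every $N\geq2$. More precisely, for every $k\geq3$ there are simple bipartite graphs that need $k+1$ colors and whose weighted degree is arbitrarily close to
\begin{equation}\label{eq:tau}
 \tau_k:=\frac{k^2-k-1}{2k-3}=\frac k2+\frac14-\frac1{4(2k-3)}.
\end{equation}
For $k=2N-1$, this is less than $N-1/4$.

The reason is a constraint on marginals. A color class is a table whose row sums and column sums have the same total. Hence, if the weights fix all of these sums but one, the last is fixed too. We use this to force $k$ edges at one vertex to receive $k$ different colors, although any two of them would fit together. One more edge at this vertex then finds no room.

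The same device lets one read the color of an edge many times without changing it. This turns graph coloring into a special case of the problem. Thus, under the hypothesis of \eqref{eq:conjecture}, it is NP-complete to decide whether its conclusion holds.

We also determine how far the conjecture is from the truth. Three colors always suffice when $\Delta(G)\leq\tau_3=5/3$, so the construction is optimal for $k=3$. Further, $M(2)=4$ and $M(3)=6$. For general $N\geq 2$ we obtain
\begin{equation*}
 2N\leq M(N)\leq 2N+o(N).
\end{equation*}
We do not determine $M(N)$ exactly for $N\geq4$.

\paragraph{Related literature.}
The problem comes from the networks of \citet{Clos53} and their multirate version in \citet{MT89}. For unit weights it is solved by the edge-coloring theorem of \citet{Konig16}. For arbitrary weights, \citet{CG07} use $2.557\Delta+o(\Delta)$ colors, and \citet{FS08} reduce this to $\lceil2.25\Delta\rceil$. The latter authors color a subgraph of large edges by K\H{o}nig's theorem and add the other edges greedily. Our upper bounds for few colors are an exact case analysis of that procedure.

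A second line of work measures demand by $\bp(G)$, the largest number of unit bins needed to pack the weights at a vertex. \citet{CR91} conjecture that $2\bp(G)-1$ colors suffice. \citet{NV03} show that $5\bp(G)/4$ colors can be necessary, and \citet{KS15} give an upper bound with leading constant $2.2223$. Our examples have $\bp(G)=k$ and need $k+1$ colors, so they leave the Chung--Ross conjecture untouched. They do show that a proof of it must use more about the bins than their total weight.

Closest in time is \citet{GK26}, who study asymptotically optimal colorings through local bin packing, including the question whether the factor two suffices asymptotically for simple bipartite graphs. Our asymptotic upper bound overlaps with their work, and we claim no priority for it in the case of simple graphs. We give a self-contained proof that allows arbitrary parallel edges.

Several of our tools are adapted from unweighted edge coloring. Gadgets that transmit a color by counting are standard in hardness proofs, as in \citet{Holyer81}. Our use of such a gadget is to change the weight of an edge while retaining its color. Random matchings with prescribed marginals and little long-range dependence are central to \citet{Kahn96}. We construct ours by repeated halving along short paths, as in the distributed rounding of \citet{Fischer20}.

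\bigskip
Section \ref{sec:prelim} fixes notation. Section \ref{sec:links} presents a small counterexample and the gadget that generalizes it. Section \ref{sec:refutation} contains the refutation and the hardness result. Section \ref{sec:upper} gives the upper bounds. The proofs are collected in the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

A \emph{weighted graph} is a finite bipartite multigraph $G$, with \emph{left} and \emph{right} vertices, together with a weight $w(e)\in(0,1]$ for each edge. It is \emph{simple} if it has no parallel edges. The \emph{degree} of a vertex is the number of its edges, and its \emph{weighted degree} is the sum of their weights. Given a coloring of some of the edges, the \emph{load} of a color at a vertex is the total weight of the incident edges of that color. A \emph{proper $k$-coloring} colors all edges from a set of $k$ colors so that no load exceeds one.

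K\H{o}nig's theorem states that a bipartite multigraph of maximum degree at most $k$ has a $k$-coloring in which the edges at each vertex have distinct colors. Such a coloring is proper for any weights.

An edge is \emph{heavy} if its weight exceeds $1/2$ and \emph{light} otherwise. We call this its \emph{class}. A weighted graph is \emph{pure} if no vertex meets edges of both classes. The following known fact shows that pure graphs satisfy \eqref{eq:conjecture}. For light edges it goes back to \citet{MT89}.

\begin{proposition}[Pure graphs]\label{prop:pure}
Let $k\geq1$. If $G$ is pure and $\Delta(G)\leq(k+1)/2$, then $\chi(G)\leq k$. In particular, $\chi(G)\leq2\Delta(G)+1$ for every pure $G$.
\end{proposition}

\section{Rigid vertices and links}\label{sec:links}

This section isolates the mechanism behind all of our negative results. We begin with a counterexample for $N=2$ that can be checked by inspection.

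\begin{example}[The Fano plane]\label{ex:fano}
Table \ref{tab:fano} lists demands between seven senders and eight receivers. The first seven columns have the incidence pattern of the Fano plane. Every total is at most $1.75$, so \eqref{eq:conjecture} predicts that three colors suffice.

Suppose they do. Each of the first seven columns has three entries, no two of which fit together. Thus every color occurs exactly once in each of these columns, and seven times in total. For the same reason, every color occurs exactly once in each of the rows $s_1,\ldots,s_6$. Its seventh occurrence must lie in row $s_0$. The three entries $0.35$ therefore use all three colors. Since $0.35+0.70>1$, no color is left for the entry in the last column.
\end{example}

\begin{table}[htb]
\centering
\begin{tabular}{c||ccccccc|c||c}
 & $r_1$ & $r_2$ & $r_3$ & $r_4$ & $r_5$ & $r_6$ & $r_7$ & $r_8$ & total\\\hline\hline
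$s_0$ & .35 & .35 & .35 & & & & & .70 & 1.75\\\hline
$s_1$ & .70 & & & .51 & .51 & & & & 1.72\\
$s_2$ & .70 & & & & & .51 & .51 & & 1.72\\
$s_3$ & & .70 & & .51 & & .51 & & & 1.72\\
$s_4$ & & .70 & & & .51 & & .51 & & 1.72\\
$s_5$ & & & .70 & .51 & & & .51 & & 1.72\\
$s_6$ & & & .70 & & .51 & .51 & & & 1.72\\\hline\hline
total & 1.75 & 1.75 & 1.75 & 1.53 & 1.53 & 1.53 & 1.53 & .70 &
\end{tabular}
\caption{A weighted graph with $\Delta<2$ that needs four colors. Empty cells are missing edges.}
\label{tab:fano}
\end{table}

For the general construction, fix $k\geq3$ and parameters $0<\delta\leq1/6$ and $0<\epsilon\leq1/3$. We use the three weights
\begin{equation*}
 w_-:=\tfrac12-\delta,\qquad w_0:=\tfrac12+\epsilon,\qquad w_+:=\tfrac12+\delta+\epsilon.
\end{equation*}
Two edges of weight $w_-$ fit together. In contrast, $w_-+w_+>1$ and $2w_0>1$.

\begin{definition}[Rigid vertex]
A vertex is \emph{rigid} if it has degree $k$ and any two of its edges have total weight greater than one.
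\end{definition}

In a proper $k$-coloring, every color occurs exactly once at a rigid vertex.

\begin{definition}[Link]
Let $u$ be a left vertex and $z$ a right vertex. A \emph{link from $u$ to $z$} is built as follows. Take a new copy of $K_{k,k}$ and delete one edge $xy$, where $x$ is on the left and $y$ on the right. Call its vertices and its remaining edges \emph{inner}. The $k-1$ inner edges at $y$ get weight $w_+$, and all other inner edges get weight $w_0$. Add an \emph{input edge} $uy$ of weight $w_-$ and an \emph{output edge} $xz$ of weight $w_0$.
\end{definition}

\begin{proposition}[Color transmission]\label{prop:link}
In every proper $k$-coloring, the input edge and the output edge of a link have the same color. Conversely, any common color of these two edges extends to a $k$-coloring of the link with load at most one at every inner vertex.
\end{proposition}

We call this common color the \emph{color of the link}. As long as only $k$ colors are available, a link behaves like a single edge that is light at $u$ and heavy at $z$.

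\section{The conjecture fails for every $N\geq 2$}\label{sec:refutation}

We first use links to build graphs with no proper $k$-coloring. We then use them to encode arbitrary instances of graph coloring.

\subsection{Counterexamples}

Let $G_k$ consist of a left vertex $u$, a right vertex $z$, and $k$ links from $u$ to $z$, together with one edge of weight $w_+$ from $u$ to a new right vertex.

\begin{theorem}[Counterexamples]\label{thm:main}
Let $k\geq3$. The graph $G_k$ is simple, has $2k^2+3$ vertices, and satisfies $\chi(G_k)=k+1$ and
\begin{equation}\label{eq:degree}
 \Delta(G_k)\leq\max\left\{\frac k2+(k-2)\delta,\ \frac{k+1}2-(k-1)\delta\right\}+k\epsilon.
\end{equation}
For $\delta=1/(4k-6)$, the right-hand side equals $\tau_k+k\epsilon$.
\end{theorem}

The two terms in \eqref{eq:degree} pull in opposite directions. Lighter input edges reduce the weighted degree of $u$, but they require heavier inner edges to keep the links rigid. The number $\tau_k$ balances the two effects.

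\begin{corollary}\label{cor:false}
For every $N\geq2$ there is a simple weighted graph with $\Delta(G)<N-1/4$ and $\chi(G)=2N$. Hence $M(N)\geq2N$, and \eqref{eq:conjecture} holds only for $N=1$.
\end{corollary}

\begin{remark}
If $\delta$ is small and $\epsilon$ is much smaller, then \eqref{eq:degree} is below $(k+1)/2$. Thus the conjecture fails for weights in any open interval around $1/2$, although Proposition \ref{prop:pure} proves it on either side of $1/2$.
\end{remark}

\subsection{Complexity}

One might hope to repair the conjecture by excluding a recognizable family of exceptions. Unless $\mathrm{P}=\mathrm{NP}$, the exceptions cannot be recognized in polynomial time.

\begin{theorem}[Hardness]\label{thm:hard}
Fix $k\geq3$ and $\tau>\tau_k$. It is NP-complete to decide whether $\chi(G)\leq k$ for simple weighted graphs with $\Delta(G)<\tau$, even if the weights come from a fixed set of three rational numbers.
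\end{theorem}

In particular, for each fixed $N\geq2$, it is NP-complete to decide whether a graph with $\Delta(G)<N-1/4$ can be properly colored with $2N-1$ colors. The hardness does not come from bin packing: the graphs in the reduction have degree at most $k+1$.

\section{How many colors suffice}\label{sec:upper}

The conjectured bound is too small by at least one color. We now show that one color is the exact correction in the first two cases, and that the correction is of lower order in general.

\subsection{Few colors}

\begin{theorem}[Few colors]\label{thm:small}
Let $G$ be a weighted graph.
\begin{enumerate}[(i)]
 \item If $\Delta(G)\leq5/3$, then $\chi(G)\leq3$.
 \item If $2\leq k\leq6$ and $\Delta(G)\leq k/2$, then $\chi(G)\leq k$.
\end{enumerate}
Consequently, $M(2)=4$ and $M(3)=6$.
\end{theorem}

Since $\tau_3=5/3$, Theorems \ref{thm:hard} and \ref{thm:small} give a sharp threshold for three colors. Up to weighted degree $5/3$, a proper coloring always exists. Under any larger bound, its existence is NP-complete to decide.

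\subsection{Many colors}

\begin{theorem}[Many colors]\label{thm:large}
For every $\zeta>0$ there is $D_0$ such that every weighted graph $G$ with $\Delta(G)\leq D$ and $D\geq D_0$ satisfies $\chi(G)\leq(2+\zeta)D$. Consequently, $M(N)=2N+o(N)$.
\end{theorem}

The number $D_0$ depends neither on the number of vertices nor on the multiplicities of the edges. The proof splits almost all of $G$ into $T$ pure subgraphs of weighted degree about $D/T$, where $T$ has order $\sqrt D$. Proposition \ref{prop:pure} then colors each of them. In each subgraph, a vertex either serves one large family of parallel edges, or chooses a class at random and serves many small families of that class.

Whether $M(N)=2N$ for all $N\geq2$ remains open. Our construction cannot give more, since a vertex that is rigid for $2N$ colors has weighted degree above $N$.

\appendix
\section{Proofs}

\subsubsection*{Proofs of Section \ref{sec:prelim}}

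\begin{proof}[Proof of Proposition \ref{prop:pure}]
All edges in a connected component have the same class, and components can be colored separately. In a heavy component, every degree is less than $2\Delta(G)\leq k+1$. K\H{o}nig's theorem applies.

In a light component, list the weights at each vertex as $a_1\geq a_2\geq\cdots$. Split the vertex into copies: the first copy receives the first $k$ edges, the second the next $k$, and so on. Apply K\H{o}nig's theorem to the split graph. Every load at the original vertex is then at most $a_1+a_{k+1}+a_{2k+1}+\cdots$. For $j\geq1$, the weight $a_{jk+1}$ is at most the average of $a_{(j-1)k+2},\ldots,a_{jk+1}$. Hence the load is at most
\begin{equation*}
 a_1+\frac{\Delta(G)-a_1}{k}\leq\frac12\left(1-\frac1k\right)+\frac{k+1}{2k}=1.
\end{equation*}
For the last assertion, take $k=\lfloor2\Delta(G)\rfloor+1$.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:links}}

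\begin{proof}[Proof of Proposition \ref{prop:link}]
The vertex $y$ has one edge of weight $w_-$ and $k-1$ edges of weight $w_+$. Every other inner vertex has $k$ heavy edges. Thus all $2k$ inner vertices are rigid.

Fix a proper $k$-coloring and a color $c$. Counting the inner edges of color $c$ at the $k$ right inner vertices gives $k-\one[\text{the input edge has color }c]$. Counting them at the $k$ left inner vertices gives $k-\one[\text{the output edge has color }c]$. The counts agree for every $c$, which proves the first assertion.

For the converse, color $K_{k,k}$ by K\H{o}nig's theorem and permute the colors so that $xy$ has the prescribed color. Give this color to the input and output edges. The edges at each inner vertex then have distinct colors.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:refutation}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the $k$ links has its own $2k$ inner vertices. So $G_k$ is simple and has $2k^2+3$ vertices. Its maximum degree is $k+1$, which gives $\chi(G_k)\leq k+1$.

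Suppose there is a proper $k$-coloring. The vertex $z$ has $k$ edges of weight $w_0$ and is rigid. By Proposition \ref{prop:link}, the $k$ input edges at $u$ use all $k$ colors. The remaining edge at $u$ shares its color with one of them, which produces the load $w_-+w_+=1+\epsilon$. This is a contradiction.

The weighted degree of $u$ is
\begin{equation*}
 kw_-+w_+=\frac{k+1}2-(k-1)\delta+\epsilon.
\end{equation*}
The weighted degree of the vertex $y$ in a link is
\begin{equation*}
 w_-+(k-1)w_+=\frac k2+(k-2)\delta+(k-1)\epsilon.
\end{equation*}
Every other vertex has at most $k$ edges, of which at most one has weight $w_+$ and the rest have weight $w_0$. Its weighted degree is at most $k/2+\delta+k\epsilon$. Since $k\geq3$, this proves \eqref{eq:degree}. For $\delta=1/(4k-6)\leq1/6$, both terms in the maximum equal $k/2+(k-2)/(4k-6)=\tau_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
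Take $k=2N-1$ and $\delta=1/(4k-6)$. By \eqref{eq:tau}, $\tau_k+k\epsilon<N-1/4$ for small $\epsilon$. Now apply Theorem \ref{thm:main}. For $N=1$, a single color suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Membership in NP is clear. Take $\delta=1/(4k-6)$ and a rational $\epsilon\in(0,1/3]$ with $\tau_k+k\epsilon<\tau$. We reduce from vertex $k$-colorability, which is NP-complete for every fixed $k\geq3$ \citep{GJ79}. Let $\Gamma$ be a graph without isolated vertices, and orient its edges arbitrarily.

For each arc $(i,j)$ of $\Gamma$, create a right vertex $t_{ij}$ and $k$ \emph{readers}. One of these readers is owned by $i$, and the other $k-1$ are owned by $j$. A reader $r$ consists of a left vertex $u_r$, a right vertex $z_r$, $k-1$ links from $u_r$ to $z_r$, and one \emph{test link} from $u_r$ to $t_{ij}$. Next, arrange the readers owned by each vertex of $\Gamma$ in a cyclic order. If $r'$ follows $r$, join $u_r$ to $z_{r'}$ by a \emph{ring edge} of weight $w_+$. Here $r'=r$ if the vertex owns only one reader.

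The resulting graph $G$ is simple and has size linear in that of $\Gamma$. Each $u_r$ has $k$ edges of weight $w_-$ and one of weight $w_+$. Each $z_r$ has $k-1$ edges of weight $w_0$ and one of weight $w_+$. Each $t_{ij}$ has $k$ edges of weight $w_0$. The calculation in the proof of Theorem \ref{thm:main} gives $\Delta(G)<\tau$. The vertices $z_r$ and $t_{ij}$ are rigid.

Suppose $G$ has a proper $k$-coloring. Let $c$ be the color of the ring edge at $z_r$. The $k-1$ links from $u_r$ to $z_r$ use all colors except $c$. The ring edge at $u_r$ cannot share a color with an input edge, so it has color $c$. For the same reason, the test link of $r$ does not have color $c$. It follows that all ring edges belonging to a vertex $i$ of $\Gamma$ have one color $c_i$, which its test links avoid. At $t_{ij}$, the $k-1$ test links of $j$ use all colors except $c_j$. So the test link of $i$ has color $c_j$, and $c_i\neq c_j$. Thus $\Gamma$ is $k$-colorable.

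Conversely, let $(c_i)$ be a vertex $k$-coloring of $\Gamma$. Give color $c_i$ to the ring edges of $i$. In each reader $r$ owned by $i$, assign the other $k-1$ colors bijectively to the links from $u_r$ to $z_r$. At $t_{ij}$, give color $c_j$ to the test link of $i$, and assign the other colors bijectively to the test links of $j$. Extend these colors to the inner edges by Proposition \ref{prop:link}. The edges at each $z_r$ and each $t_{ij}$ have distinct colors. At $u_r$, the ring edge is alone in its color, and every other load is at most $2w_-<1$. The coloring is proper.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:upper}}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We use the two-stage procedure of \citet{FS08} with $k$ colors. Scan the edges in order of non-increasing weight. Accept an edge if each of its ends meets fewer than $k$ accepted edges. Color the accepted edges by K\H{o}nig's theorem. Then give each rejected edge, in turn, any color in which it fits at both ends.

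Suppose that a rejected edge $uv$ of weight $w$ fits in no color. One of its ends, say $u$, meets $k$ accepted edges of weight at least $w$. Hence every color has load at least $w$ at $u$. Let $i$ be the number of colors with load above $1-w$ at $u$. The other $k-i$ colors have load above $1-w$ at $v$. Adding the weight of $uv$ itself, we obtain
\begin{align}
 \Delta(G)&\geq i(1-w)+(k-i+1)w, &&\text{strictly if }i>0,\label{eq:u}\\
 \Delta(G)&\geq(k-i)(1-w)+w, &&\text{strictly if }i<k.\label{eq:v}
\end{align}
Also, $(k+1)w\leq\Delta(G)$, so $w<1/2$ in both parts of the theorem.

\emph{(i)} Let $k=3$ and $\Delta(G)\leq5/3$. If $i=0$, then \eqref{eq:v} gives $\Delta(G)>2$. If $i\geq2$, then \eqref{eq:u} gives $\Delta(G)>2$. If $i=1$, the two inequalities yield $1+2w<5/3$ and $2-w<5/3$, that is, $w<1/3$ and $w>1/3$. Every case is impossible.

\emph{(ii)} Let $2\leq k\leq6$ and $\Delta(G)\leq k/2$. Write $w=1/2-s$ with $0<s<1/2$. Then \eqref{eq:u} gives
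\begin{equation*}
 (k+1-2i)s\geq\tfrac12.
\end{equation*}
So $k+1-2i\geq2$, and therefore $i\leq2$ and $i<k$. Now \eqref{eq:v} gives
\begin{equation*}
 (k-i-1)s<\tfrac{i-1}2.
\end{equation*}
The left-hand side is non-negative, so $i=2$. But then the two displays read $(k-3)s\geq1/2$ and $(k-3)s<1/2$, a contradiction.

The values of $M(2)$ and $M(3)$ follow from (ii) and Corollary \ref{cor:false}.
\end{proof}

The proof of Theorem \ref{thm:large} uses three standard facts; see \citet{AS16}. First, a sum of $T$ independent variables with values in $[0,C]$ falls more than $a$ below its mean with probability at most $\exp(-2a^2/(TC^2))$. Second, a sum of independent variables with values in $[0,1]$ and total mean at most $\mu$ exceeds $(1+\eta)\mu$ with probability at most $\exp(-\eta^2\mu/3)$, for $0<\eta\leq1$. The third is the local lemma. Suppose that finitely many events are determined by independent variables, that each has probability at most $p$, and that each shares variables with at most $d$ others. If $\mathrm{e}\,p(d+1)\leq1$, then with positive probability none of them occurs.

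We also need a random matching with prescribed marginals and a bounded range of dependence.

\begin{lemma}\label{lem:matching}
For all $\beta,\eta\in(0,1)$ there is an integer $R$ with the following property. Let $H$ be a bipartite multigraph with numbers $x_e\geq\beta$ on its edges, such that $\sum_{e\ni v}x_e\leq1$ at every vertex $v$. Then there is a random matching $\mathcal M$ of $H$, defined from independent variables attached to the vertices, such that
\begin{enumerate}[(i)]
 \item $\Prob(e\in\mathcal M)=(1-\eta)x_e$ for every edge $e$;
 \item whether $v$ is matched, and by which edge, depends only on the variables attached to vertices within distance $R$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive integer $r$ with $2^{-r}\leq\eta\beta/2$. Put $\gamma=\eta/(6r)$, and choose an integer $\ell$ with $(1-\gamma)^\ell\leq\gamma$. Replace each edge $e$ by $\lfloor2^rx_e\rfloor$ parallel copies, and fix a linear order on all copies. The maximum degree is at most $2^r$. We perform the following halving step $r$ times, with fresh randomness each time.

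At each vertex, pair the surviving copies consecutively in the fixed order, leaving at most one unpaired. Every copy has at most one partner at its left end and at most one at its right end. The pairings thus arrange the copies into paths and even cycles. Delete each copy independently with probability $\gamma$. Then delete every resulting piece that has more than $2\ell$ members. In each remaining piece, keep one of its two alternating classes, chosen by a fair coin belonging to its first member. If the piece has one member, one of the two classes is empty.

At most one copy of each pair survives. So a step reduces a degree bound $2^j$ to $2^{j-1}$, and $r$ steps leave a matching. If a copy lies in a piece with more than $2\ell$ members, then the next $\ell$ copies on one of its two sides escaped the first deletion. This has probability at most $2(1-\gamma)^\ell\leq2\gamma$. Hence, whatever happened earlier, a copy survives a step with probability at least $(1-3\gamma)/2$. It survives all steps with probability at least $2^{-r}(1-\eta/2)$.

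At most one copy of $e$ survives all steps. The probability that one does is therefore at least
\begin{equation*}
 \lfloor2^rx_e\rfloor\,2^{-r}(1-\eta/2)\geq(1-\eta/2)^2x_e\geq(1-\eta)x_e.
\end{equation*}
A final independent deletion of each edge, with a suitable probability, gives equality in (i).

Attach the random variables of each edge and its copies to the left end of that edge. In one step, the fate of a copy depends only on the surviving copies and the variables within distance $2\ell+2$ of it. There are $r$ steps, so (ii) holds with $R$ depending only on $r$ and $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Fix $0<\eta\leq1/10$ with $23\eta\leq\zeta$. All constants below depend only on $\eta$, and $D$ is assumed to be large. We show that $\lfloor(2+23\eta)D\rfloor$ colors suffice.

\emph{Step 1: Small edges.} Edges of weight at most $\eta$ can be added greedily at the end. Indeed, at any vertex fewer than $D/(1-\eta)$ colors have load above $1-\eta$, and $2D/(1-\eta)$ is less than the number of colors. We may therefore assume that all weights exceed $\eta$. Then all degrees are at most $D/\eta$.

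\emph{Step 2: Bundles and scales.} A \emph{bundle} is a non-empty set consisting of all edges of one class between two given vertices. For a bundle $B$, put $x_B=D^{-1}\sum_{e\in B}w(e)$. Then $\sum_{B\ni v}x_B\leq1$ at every vertex $v$.

Let $L=\lceil1/\eta\rceil$ and $\beta_1=1/2$. For $i=1,\ldots,L$, make the following definitions. A bundle is \emph{thick at scale $i$} if $x_B\geq\beta_i$. These bundles form a bipartite multigraph $H_i$ on the vertex set of $G$, with degrees at most $1/\beta_i$. Let $R_i$ be given by Lemma \ref{lem:matching} for $\beta_i$ and $\eta$. Two vertices are \emph{close at scale $i$} if their distance in $H_i$ is at most $2R_i$. Each vertex is close to at most $K_i:=\sum_{j=0}^{2R_i}\beta_i^{-j}$ vertices, including itself. Put
\begin{equation*}
 \beta_{i+1}=\min\left\{\frac{\beta_i}2,\ \frac{\eta^5}{128K_i}\right\}.
\end{equation*}
A bundle is \emph{thin at scale $i$} if $x_B<\beta_{i+1}$ and its ends are not close at scale $i$.

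Call $B$ \emph{exceptional} if, for some $i$, it satisfies $x_B<\beta_{i+1}$ and has ends that are close at scale $i$. There are at most two bundles between any two vertices. So the exceptional bundles have total weight at most
\begin{equation*}
 D\sum_{i=1}^L2K_i\beta_{i+1}\leq\frac{L\eta^5D}{64}\leq\eta D
\end{equation*}
at each vertex. Every other bundle is thick or thin at all scales but at most one, since the intervals $[\beta_{i+1},\beta_i)$ are disjoint.

\emph{Step 3: One random experiment.} Fix a scale $i$, and omit the words ``at scale $i$''. We construct random numbers $Z_B\in[0,C]$, where $C$ is a constant, with three properties:
\begin{enumerate}[(a)]
 \item the bundles with $Z_B>0$ form a pure graph;
 \item $\sum_{B\ni v}x_BZ_B\leq1/(1-\eta)$ at every vertex $v$;
 \item $\E Z_B\geq1-\eta$ if $B$ is thick or thin.
\end{enumerate}

Draw the matching $\mathcal M$ of Lemma \ref{lem:matching} in $H_i$. For a vertex $v$ and a class $c$, let $x_v^c$ be the sum of $x_B$ over the thin bundles of class $c$ at $v$, and put
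\begin{equation*}
 q_v^c=(1-\eta)x_v^c+\eta/2.
\end{equation*}
The probability that $v$ is unmatched equals
\begin{equation*}
 1-(1-\eta)\sum_{B\ni v\text{ thick}}x_B\ \geq\ \eta+(1-\eta)\sum_cx_v^c=\sum_cq_v^c.
\end{equation*}
So, using a further independent variable at $v$, we can let $v$ \emph{choose} at most one class, and only when unmatched, in such a way that it chooses $c$ with overall probability $q_v^c$. By Lemma \ref{lem:matching}(ii), the choices of any set of vertices are jointly independent of the choices of the vertices that are close to none of them. Define
\begin{equation*}
 Y_v^c=\sum_{B=u'v}\frac{x_B}{q_{u'}^c}\,\one[u'\text{ chooses }c],
\end{equation*}
where the sum runs over the thin bundles of class $c$ at $v$. Then $\E Y_v^c=x_v^c$. Call $v$ \emph{$c$-overloaded} if $Y_v^c>x_v^c+\eta/2$.

For $B\in\mathcal M$, set $Z_B=1/((1-\eta)x_B)$. For a thin bundle $B=uv$ of class $c$, set $Z_B=1/(q_u^cq_v^c)$ if both ends choose $c$ and neither is $c$-overloaded. In all other cases, set $Z_B=0$. We can take $C=\max\{4/\eta^2,\,1/((1-\eta)\beta_L)\}$.

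A matched vertex meets exactly one bundle with $Z_B>0$, and (b) holds there with equality. At an unmatched vertex, all bundles with $Z_B>0$ have the chosen class $c$. If there is such a bundle, then the vertex is not $c$-overloaded, and
\begin{equation*}
 \sum_{B\ni v}x_BZ_B\leq\frac{Y_v^c}{q_v^c}\leq\frac{x_v^c+\eta/2}{(1-\eta)x_v^c+\eta/2}\leq\frac1{1-\eta}.
\end{equation*}
This proves (a) and (b).

For thick bundles, $\E Z_B=1$. Now let $B=uv$ be thin of class $c$. Its ends are not close, so both choose $c$ with probability $q_u^cq_v^c$. The terms of $Y_v^c$ with $u'$ close to $u$ contribute at most $2K_i\beta_{i+1}/\eta\leq\eta/4$. Let $Y'$ be the sum of the other terms. It involves no vertex close to $u$ or $v$, so it is independent of their choices. Its mean is at most $x_v^c$. Two of its terms are independent unless their vertices are close. Hence
\begin{equation*}
 \operatorname{Var}(Y')\leq\frac4{\eta^2}K_i\beta_{i+1}\sum_{B'\ni v}x_{B'}\leq\frac{\eta^3}{32}.
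\end{equation*}
Chebyshev's inequality gives $\Prob(Y'>x_v^c+\eta/4)\leq\eta/2$. So, given that $u$ and $v$ choose $c$, the vertex $v$ is $c$-overloaded with probability at most $\eta/2$. The same holds for $u$. This proves (c).

\emph{Step 4: Repetition.} Perform the experiment $\lceil\sqrt D\rceil$ times at each scale, all independently. Let $T=L\lceil\sqrt D\rceil$, and write $Z_B^1,\ldots,Z_B^T$ for the outcomes. If $B$ is not exceptional, then $S_B:=\sum_tZ_B^t$ has mean at least
\begin{equation*}
 (1-\eta)(1-1/L)T\geq(1-2\eta)T.
\end{equation*}
Thus the event $S_B<(1-3\eta)T$ has probability at most $\exp(-2\eta^2T/C^2)$.

This event depends only on variables attached to vertices within distance $1+\max_iR_i$ of the ends of $B$ in $G$. Degrees are at most $D/\eta$, so it shares variables with at most a fixed polynomial in $D$ of the other events. Since $T\geq\sqrt D$, the local lemma applies for large $D$. Fix an outcome in which $S_B\geq(1-3\eta)T$ for every non-exceptional bundle.

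\emph{Step 5: Partition into pure graphs.} Assign each edge of each non-exceptional bundle $B$ independently to one of the subgraphs $F_1,\ldots,F_T$, choosing $F_t$ with probability $Z_B^t/S_B$. By (a), every $F_t$ is pure. By (b), the expected weighted degree of any vertex in $F_t$ is at most
\begin{equation*}
 \frac{D}{(1-\eta)(1-3\eta)T}\leq\mu:=\frac{D}{(1-4\eta)T}.
\end{equation*}
This weighted degree exceeds $(1+\eta)\mu$ with probability at most $\exp(-\eta^2\mu/3)$. Each such event shares variables with at most $T(1+D/\eta)$ others, and $\mu$ has order $\sqrt D$. By the local lemma, there is an assignment with $\Delta(F_t)\leq(1+\eta)\mu$ for all $t$.

\emph{Step 6: Counting colors.} Split the exceptional edges by class into two pure graphs, each of weighted degree at most $\eta D$. Color these two graphs and $F_1,\ldots,F_T$ with disjoint sets of colors, using Proposition \ref{prop:pure}. The total is at most
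\begin{equation*}
 T\bigl(2(1+\eta)\mu+1\bigr)+2(2\eta D+1)
 =\frac{2(1+\eta)}{1-4\eta}D+4\eta D+T+2.
\end{equation*}
For $\eta\leq1/10$ we have $(1+\eta)/(1-4\eta)\leq1+9\eta$. The total is therefore at most $(2+22\eta)D+T+2$, which is at most $\lfloor(2+23\eta)D\rfloor$ for large $D$.

Taking $D=N$ gives $M(N)\leq2N+o(N)$. Corollary \ref{cor:false} supplies the lower bound.
\end{proof}

\end{document}
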